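\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\bb{\mathfrak{b}}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\eps{\varepsilon}
\def\bo{\boxtimes}
\def\ra{\rightarrow}
\def\dra{\dashrightarrow}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
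\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rational families of vector bundles of any rank]
{Rational Families of Vector Bundles of Any Rank:\\
Birational Type and Sharp Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the moduli space of stable bundles of rank $r$ and fixed
determinant on a complex curve $C$ of genus $g\geq2$. In every rank and
degree, we show that the maximal rationally connected fibration of a nice
component of the space of rational curves on $M$ is a map to the Jacobian
$J(C)$. For coprime rank and degree, the component is birational to the
product of its image with a projective space. We find exactly when its
general member is free or very free, and deduce the least degree of a
rational curve through two general points of $M$. For rank $2$ and odd
determinant, we compute the generic splitting type of $f^*T_M$ in all degrees.
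\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and background}

Fix a smooth complex projective curve $C$ of genus $g\geq2$, an integer
$r\geq2$ and a line bundle $\xi$ of degree $d$. Denote by $M$ the moduli
space of stable bundles of rank $r$ and determinant $\xi$, and put
$$\ga=g-1,\qquad h=\gcd(r,d),\qquad n=\dim M=(r^2-1)\ga.$$
The variety $M$ is smooth, and it is projective if $h=1$. We exclude throughout
the case $g=r=2$ with $d$ even, in which $M$ is affine. One has
$K_M=\Theta^{-2h}$, where $\Theta$ is the generalized theta bundle \cite{DN}.
Let $\Hom_k(\PP^1,M)$ be the scheme of morphisms $f$ with
$\deg f^*\Theta=k\geq1$, and write $s=hk$. Thus $f^*T_M$ has degree $2s$, and
the expected dimension is $n+2s$. The curve $f$ is \emph{unobstructed},
\emph{free} or \emph{very free} if all summands of $f^*T_M$ have degree at
least $-1$, $0$ or $1$, respectively.

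For $r=2$ and $d=1$, Castravet \cite{C1} constructed a \emph{nice component}
of $\Hom_k(\PP^1,M)$ and proved that its maximal rationally connected (MRC)
fibration is a map to $J(C)$. She showed that its general member is very free
for odd $k\geq2g-1$ and for large even $k$. The other components are found in
\cite{C2}. Mustopa and Teixidor i Bigas \cite{MT} constructed the analogous
components for all $r$ and $d$. They also gave an upper bound for the degree
needed to join two general points. We determine the MRC fibrations of these
components, and we replace the bounds by exact values.

A \emph{type} of degree $k$ is a pair of integers $(r_1,d_1)$ with
$$1\leq r_1\leq r,\qquad r_1d-rd_1=s.$$
There are $h$ types for each $k$. Put $r_2=r-r_1$ and $d_2=d-d_1$, and consider
extensions on $\PP^1\times C$
\begin{equation}\label{F}
0\ra O(1)\bo E_1\ra\F\ra O\bo E_2\ra0,\qquad \det E_1\otimes\det E_2\cong\xi.
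\end{equation}
Here $E_i$ is a stable bundle of rank $r_i$ and degree $d_i$, unless $r_i=0$.
If $r_2=0$, we speak of the \emph{Hecke type}, write $e=d_2=s/r$, and take
$E_2=O_D$ for a reduced divisor $D$ of degree $e$.

\begin{thm}\label{main}
For every type of degree $k$, a general extension (\ref{F}) defines a morphism
$f:\PP^1\ra M$. These morphisms are dense in an irreducible component $\M$
of $\Hom_k(\PP^1,M)$, the \emph{nice component} of that type.
\begin{itemize}
\item[i)] It has dimension $n+2s$, and its general point is unobstructed.
\item[ii)] Its MRC fibration $\M\dra Z$ is given by $f\mapsto\det E_2$. Here
$Z=\Pic^{d_2}(C)\cong J(C)$, except for the Hecke type with $e<g$, where $Z$
is the image of $\Sym^e(C)$.
\item[iii)] If $\gcd(r,d,r_1,d_1)=1$, in particular if $h=1$, then $\M$ is
birational over $Z$ to $Z\times\PP^N$, with $N=n+2s-\dim Z$.
\end{itemize}
\end{thm}

Part i) is due to \cite{C1} and \cite{MT}; we include a proof because the
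construction is needed later. For $r=2$ and $d$, $k$ odd, part iii) is implicit
in \cite{C1}. In general it relies on the theorem of King and Schofield
\cite{KS}.

\begin{thm}\label{free}
Let $f$ be general in a nice component, and put $R=r_1r_2$.
\begin{itemize}
\item[i)] If $r_2>0$ and $s<R\ga$, then
$$f^*T_M\cong O(2)\oplus O(1)^{s+R\ga-2}\oplus O^{n+1-2R\ga}
\oplus O(-1)^{R\ga-s}.$$
\item[ii)] If $r_2>0$ and $2R\ga\leq2s\leq n+1$, then
$$f^*T_M\cong O(2)\oplus O(1)^{2s-2}\oplus O^{n+1-2s}.$$
\item[iii)] If $r_2=0$ and $(2r-1)e\leq n$, then
$$f^*T_M\cong O(2)^e\oplus O(1)^{(2r-2)e}\oplus O^{n-(2r-1)e}.$$
\item[iv)] The curve $f$ is very free if and only if $2s\geq n+1$ (for
$r_2>0$), or $(2r-1)e\geq n$ (for $r_2=0$).
\end{itemize}
\end{thm}

\begin{cor}\label{degrees}
There is a very free curve of degree $k$ on $M$ if and only if $2hk\geq n+1$,
unless $h=1$ and $r\mid k$. In that case the condition is $(2r-1)k\geq rn$.
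The smallest such $k$ is the least degree of a rational curve in $M$ through
two general points.
\end{cor}

For $e=1$, the curves of Hecke type are the \emph{Hecke curves} of Narasimhan and
Ramanan \cite{NR}; see also \cite{S}. Chains of Hecke curves in rank $2$ were
studied through secant varieties by Hwang and Kebekus \cite{HK}, and the rank
$2$ case of iii) is a counterpart of their computation. For $r=2$, $d=1$, part i)
is in \cite{C1}. On that moduli space we can also go past the threshold.
Call a bundle on $\PP^1$ \emph{balanced} if the degrees of its summands differ
by at most $1$.

\begin{thm}\label{balanced}
Let $r=2$, let $d$ be odd, and let $f$ be general in the nice component of
degree $k$. Then $f$ is very free if and only if $k$ is odd and $2k\geq3g-2$,
or $k$ is even and $k\geq2g-2$. In all these cases $f^*T_M$ is balanced.
\end{thm}

All the results hold for every curve $C$. We do not decide whether the last
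assertion of Theorem \ref{balanced} extends to other ranks and degrees.

Section 2 treats the stability of extensions, and Section 3 proves Theorem
\ref{main}. Theorem \ref{free} is proved by counting Higgs fields: in Section 4
for $r_2>0$, and in Section 5 for the Hecke type. Section 6 proves Corollary
\ref{degrees}, Section 7 proves Theorem \ref{balanced}, and Section 8 spells
out the case $g=2$.

We write $K$ for the canonical bundle of $C$, and $\pr_1,\pr_2$ for the
projections of $\PP^1\times C$. For a sheaf $\F$ on this surface, $\F(m)$ is its
twist by $\pr_1^*O(m)$, and $\F_t$ is its restriction to $\{t\}\times C$.
Projective bundles parametrize lines.

\section{Extensions of vector bundles}

\subsection{General bundles}

For sheaves $A,B$ on $C$, put $\langle A,B\rangle=\rk A\deg B-\rk B\deg A$,
so that $\chi(A,B)=\langle A,B\rangle-\ga\rk A\rk B$.

A \emph{Higgs field} on $E$ is a map $E\ra E\otimes K$. Its characteristic
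polynomial is monic, with $i$-th coefficient in $H^0(K^i)$, and the same is
true of its monic factors. Such polynomials of degree $l\geq1$ form an affine
space of dimension $l^2\ga+1$. We use two known theorems.
\begin{itemize}
\item[(L)] A general bundle is \emph{very stable}: it has no nonzero nilpotent
Higgs field (Laumon \cite{L}).
\item[(H)] For general bundles $A,B$ of given ranks and degrees, $\Hom(A,B)=0$
or $\Ext^1(A,B)=0$ (Hirschowitz; see \cite[Appendix]{Ho}).
\end{itemize}
Twisting by line bundles shows that one may prescribe the determinant in (L),
and $\det A\otimes\det B$ in (H).

Let $E$ be very stable. The map sending a Higgs field to its characteristic
polynomial is weighted homogeneous with zero fiber $\{0\}$, hence finite.
For any subsheaf $S\subset E$ we have $\Ext^1(S,E/S)=0$, since the dual space
$\Hom(E/S,S\otimes K)$ consists of nilpotent Higgs fields. So the Quot scheme
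of $E$ is smooth at $S$, of dimension $\chi(S,E/S)\geq0$. In particular $E$ is
stable.

\subsection{The locus of unstable extensions}

\begin{lemma}\label{stable}
Fix a type. Let $E_1$ be very stable, and let $E_2$ be very stable or equal to
$O_D$. The extensions whose middle term is not a stable bundle have
codimension at least $2$ in $\Ext^1(E_2,E_1)$.
\end{lemma}

\begin{proof}
The middle term $E$ has torsion only if $E_2=O_D$ and the class vanishes at a
point of $D$, which happens in codimension $r$. Suppose that $E$ is a bundle,
and that $0\neq S\subsetneq E$ is a subbundle with quotient $Q$ and
$\langle S,Q\rangle\leq0$. Let $S_1=S\cap E_1$, let $S_2$ be the image of $S$
in $E_2$, and put $Q_i=E_i/S_i$, $\alpha_i=\rk S_i$, $\beta_i=\rk Q_i$.

The pair $(S_1,S_2)$ depends on $\chi(S_1,Q_1)+\chi(S_2,Q_2)$ parameters. The
class of $E$ is killed by the surjection $\Ext^1(E_2,E_1)\ra\Ext^1(S_2,Q_1)$.
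So these extensions have codimension at least
$$-\chi(S_2,Q_1)-\chi(S_1,Q_1)-\chi(S_2,Q_2)
=\langle S_1,Q_2\rangle-\langle S,Q\rangle+\ga c,$$
where $c=\alpha_1\beta_1+\alpha_2\beta_1+\alpha_2\beta_2$.

If $c=0$ then $S=E_1$, which is impossible as $s>0$. Since
$\mu(E_1)<\mu(E_2)$, stability gives $\langle S_1,Q_2\rangle\geq0$, with strict
inequality if $\alpha_1\beta_2>0$. If $\alpha_1\beta_2=0$, then
$c=\rk S\rk Q$. So the bound is at least $2$ unless $r=2$, $\ga=1$ and
$\langle S,Q\rangle=0$, which is the excluded case.
\end{proof}

\section{The nice components and their birational type}

Since $\PP^1$ has trivial Brauer group, any $f:\PP^1\ra M$ is induced by a
bundle $\F$ on $\PP^1\times C$, unique up to $\F\mapsto\F(m)$. We have the
standard formulas (see \cite{S})
\begin{equation}\label{cotangent}
f^*\Omega_M=\pr_{1*}(\ad\F\otimes K),\qquad
\deg f^*T_M=c_1(\F)^2-2r\,\mathrm{ch}_2(\F).
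\end{equation}

\subsection{Construction and MRC fibration}

\begin{proof}[Proof of Theorem \ref{main} i) and ii)]
An extension (\ref{F}) is a pair of classes $\de_0,\de_1\in\Ext^1(E_2,E_1)$.
The bundle $\F_t$ has class $\de_0+t\de_1$, and $\F_\infty$ has class $\de_1$.
By Lemma \ref{stable}, a general quadruple $(E_1,E_2,\de_0,\de_1)$ defines a
morphism $f$, and $\deg f^*T_M=2s$ by (\ref{cotangent}). On a general fiber of
$\pr_2$, the bundle $\F$ is $O(1)^{r_1}\oplus O^{r_2}$. Hence
$H^0(\ad\F(-2)\otimes K)=0$, and $f$ is unobstructed.

Since $E_1=\pr_{2*}\F(-1)$, the morphism $f$ determines the quadruple up to
isomorphism. The space $\Ext^1(E_2,E_1)$ has dimension $s+r_1r_2\ga$. For
$r_2>0$, the isomorphism classes therefore form an irreducible family of
dimension
$$(r_1^2+r_2^2)\ga+2-g+2(s+r_1r_2\ga)-1=n+2s.$$
For $r_2=0$, a class consists of $(E_1,D)$ and a point of
$\PP(E_{1,x}^{\oplus2})$ for each $x\in D$. The dimension is then
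$n+e+(2r-1)e=n+2s$. This proves i), and shows that $\M$ is birational to the
space of quadruples.

After a twist, all stable bundles of given rank and determinant are extensions
of a fixed line bundle by a trivial bundle. So they occur in a family over an
open subset of a vector space. Divisors $D$ in a given class form a projective
space. Hence the general fiber of $f\mapsto\det E_2$ is dominated by a vector
bundle over a rational variety. As $Z$ contains no rational curves, ii) follows.
\end{proof}

\subsection{Rationality over the Jacobian}

We say that $X$ is \emph{linear} over $Y$ if it is birational over $Y$ to
$Y\times\PP^N$ for some $N$. We use the following results of \cite{KS}, in the
form given in \cite[\S\S1--2]{Ho}.
\begin{itemize}
\item[(a)] For $c=\gcd(\rho,\eps)$, there is a rational map of moduli stacks
$\mu:\Bun_{\rho,\eps}\dra\Bun_{c,0}$ making the source linear over the
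target. It preserves scalar automorphisms, and it commutes with determinants up
to an isomorphism of Picard varieties. In particular, for $c=1$ the moduli space
is linear over the Picard variety.
\item[(b)] Let $\mathcal V,\mathcal V'$ be bundles of weight one on a
$\mathbb G_m$-gerbe over a variety, with $0<\rk\mathcal V'\leq\rk\mathcal V$.
Then $\PP(\mathcal V)$ is linear over $\PP(\mathcal V')$. Indeed, the generic
fibers correspond to modules over a division algebra, so $\mathcal V'$ is
generically a direct summand of $\mathcal V$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main} iii)]
Suppose $r_2>0$. Let $G_i=\mu(E_i)$. The ranks $h_i=\gcd(r_i,d_i)$ are coprime
by hypothesis. Fix $x\in C$. Scalar automorphisms of $(E_1,E_2)$ act with
weights $(1,-1)$ on $\Ext^1(E_2,E_1)^{\oplus2}$, and also on the smaller space
$\Hom(G_{2,x},G_{1,x})$. By (a) and (b), $\M$ is linear over the space of
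triples $(G_1,G_2,[u])$. Here $u:G_{2,x}\ra G_{1,x}$ is taken up to scalars,
and both determinants are prescribed by a point of $Z$.

Dualizing and exchanging the bundles if necessary, assume $h_1\geq h_2$.
Let $G_1^+\supset G_1$ be the elementary modification along the image of $u$.
A general triple is equivalent to $(G_1^+,G_2,[u'])$, with
$u':G^+_{1,x}\ra G_{2,x}$ surjective. The bundle $G_1^+$ has coprime rank $h_1$
and degree $h_2$. Trivialize its Poincar\'e bundle at $x$ over a dense open
set. Then $[u']$ is a point of $\PP(G_{2,x}^{\oplus h_1})$, which is linear over
$\PP(G_{2,x})$.

A line in $G_{2,x}$ amounts to a bundle $G_2^+\supset G_2$ of degree $1$ with a
hyperplane in $G^+_{2,x}$. So $\M$ is linear over the space of pairs
$(G_1^+,G_2^+)$. This space is linear over $Z$ by (a).

Suppose $r_2=0$, so that $h_1$ is prime to $e$. Twisting $\xi$ by a general line
bundle of degree zero, we may assume that, for general $D$, the determinants
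below lie in the open sets over which (a) applies. Let $G=\mu(E_1)$. Apply
(b) to $E_{1,x}^{\oplus2}$ and $G_x$ over the space of triples $(E_1,D,x\in D)$.
The Weil restriction of an affine space is an affine space. Hence $\M$ is linear
over the space of pairs $(G,D)$ with a line in each $G_x$, $x\in D$.

These data are equivalent to $D$, a bundle $G^+\supset G$ of rank $h_1$ and
degree $e$ with determinant prescribed by $D$, and a hyperplane in each
$G^+_x$. There is a Poincar\'e bundle for $G^+$, so by (a) this space is linear
over $\Sym^e(C)$. Finally, $\Sym^e(C)$ is linear over $Z$.
\end{proof}

\section{Free rational curves in spaces of extensions}

\subsection{Reduction to Higgs fields}

Let $H$ be the space of pairs $\phi=(\phi_1,\phi_2)$ of Higgs fields on $E_1$
and $E_2$, modulo the diagonal copy of $H^0(K)$. Put
$$W=\{\phi\in H:\ \phi_1\de_j=\de_j\phi_2\text{ in }
\Ext^1(E_2,E_1\otimes K)\text{ for }j=0,1\}.$$

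\begin{lemma}\label{summands}
For $f$ given by (\ref{F}), the bundle $f^*T_M$ has
$\dim\Hom(E_2,E_1\otimes K)$ summands $O(-1)$ and $\dim W$ trivial summands.
Its other summands are positive.
\end{lemma}

\begin{proof}
No summand has degree below $-1$, as $f$ is unobstructed. There are no nonzero
maps from $O(i)\bo A$ to $O(j)\bo B$ for $i>j$. So (\ref{cotangent}) gives
$H^0(f^*\Omega_M(-1))=\Hom(E_2,E_1\otimes K)$. For the same reason, every map
$\F\ra\F\otimes K$ respects (\ref{F}). This gives an exact sequence
$$0\ra\Hom(E_2,E_1\otimes K)^{\oplus2}\ra H^0(f^*\Omega_M)\ra W\ra0,$$
and the lemma follows.
\end{proof}

In the rest of this section $r_2>0$. We put
$$a=\chi(E_1,E_2)=s-R\ga,\qquad
b=\dim H=(r_1^2+r_2^2-1)\ga+1=n+1-2R\ga.$$

\subsection{Pairs with common eigenvalues}

\begin{lemma}\label{numerical}
Let $l,u_1,u_2\geq0$ be integers, not all zero, with $p_i:=r_i-u_i-l\geq1$.
Let $\nu$ be the number of nonzero $u_i$, and put
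$$z=(u_1^2+u_2^2+l^2+2l)\ga+\nu,\qquad \ka=p_1p_2+l.$$
Then there is an integer $j\geq0$ with $z\leq2(R-\ka)j$ and $z+2\ka j\leq b$.
\end{lemma}

\begin{proof}
If $l=1$ and $u_1=u_2=0$, then $z=3\ga$, $R-\ka=p_1+p_2$, and $j=\ga$ works.
Exclude this case. Put $X_i=u_i+l$, $\Sigma=X_1^2+X_2^2$ and $P=p_1X_1+p_2X_2$.
Then $R-\ka=p_1X_2+p_2X_1+X_1X_2-l>0$, and
$$P(R-\ka)=p_1p_2\Sigma+(p_1^2+p_2^2)X_1X_2+P(X_1X_2-l).$$
We claim that
\begin{equation}\label{two}
\ka(z-1)\leq\ga P(R-\ka),\qquad z+2l\leq\ga(\Sigma+P).
\end{equation}

If $l=0$, then $z=\ga\Sigma+\nu$, and (\ref{two}) follows from
$\nu-1\leq X_1X_2$ and $\nu\leq P$. If $l\geq1$, then
$l^2-2l+2l(u_1+u_2)\geq\nu$, so $z\leq\ga\Sigma$. As $X_i\geq l$, we also have
$P\geq2l$ and
$$P(R-\ka)-p_1p_2\Sigma\geq2X_1X_2+(X_1+X_2)(X_1X_2-l)\geq l\Sigma.$$
This proves (\ref{two}).

Let $j$ be the least integer with $2(R-\ka)j\geq z$. The first inequality in
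(\ref{two}) gives $2\ka j\leq\ga P+2\ka$. By the second,
$$z+2\ka j\leq\ga(\Sigma+2P)+2p_1p_2
\leq\ga(\Sigma+2P)+\ga(p_1^2+p_2^2-1)+1=b.\qedhere$$
\end{proof}

\begin{prop}\label{rank_ext}
If $a\geq0$, then $\dim W=\max(0,b-2a)$ for a general quadruple.
\end{prop}

\begin{proof}
Fix general $E_1,E_2$ and let $\HH=E_1^*\otimes E_2$. By (H), $h^0(\HH)=a$.
For $\phi\in H$, let $\K$ be the kernel of
$$\HH\ra\HH\otimes K,\qquad u\mapsto u\phi_1-\phi_2u.$$
It is a subbundle of $\HH$; put $\theta=h^0(\K)$. The map
$\de\mapsto\phi_1\de-\de\phi_2$ is Serre dual to the induced map on $H^0$, so it
has rank $a-\theta$. Thus $W$ is cut out by $2a$ linear equations, and a given
$\phi$ lies in $W$ for a space of pairs $(\de_0,\de_1)$ of codimension
$2(a-\theta)$.

By a dimension count on the incidence variety, it is enough to cover $H$ by
finitely many constructible sets, each of dimension at most some $z$ such that
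\begin{equation}\label{goal}
z+2\theta\leq\max(b,2a)
\end{equation}
at all of its points.

If the characteristic polynomials of $\phi_1$ and $\phi_2$ are coprime, then
$\K=0$ and (\ref{goal}) holds with $z=b$. Otherwise let $\Pi$ be the product of
their distinct common irreducible factors, of degree $l+1$. Let $\Pi_i$ be the
part of the $i$-th polynomial prime to $\Pi$, of degree $u_i$. The polynomials
$\Pi,\Pi_1,\Pi_2$ determine $(\phi_1,\phi_2)$ up to finitely many choices.
After dividing by $H^0(K)$, the set with invariants $l,u_1,u_2$ has dimension at
most the number $z$ of Lemma \ref{numerical}. If $l=u_1=u_2=0$, then $z=0$ and
(\ref{goal}) is clear.

Let $m_i,m_i'\geq1$ be the multiplicities of the $l+1$ common eigenvalues over
the generic point of $C$. Then $\sum(m_i-1)=p_1-1$ and $\sum(m_i'-1)=p_2-1$, so
$$\rk\K\leq\sum m_im_i'\leq p_1p_2+l=\ka.$$
Take $j$ from Lemma \ref{numerical} and a point $x\in C$, and apply (H) to
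$E_1$ and $E_2(-jx)$.

If $a\leq Rj$, then $H^0(\HH(-jx))=0$. Hence $\theta\leq\ka j$ and
$z+2\theta\leq b$. If $a\geq Rj$, then $H^1(\HH(-jx))=0$, so $H^0(\HH)$ maps
onto $(\HH/\K)|_{jx}$. Hence $a-\theta\geq(R-\ka)j$ and $z+2\theta\leq2a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free} for $r_2>0$]
By (H) and Lemma \ref{summands}, there are $\max(0,-a)$ summands $O(-1)$.
If $a<0$, then $\Ext^1(E_2,E_1\otimes K)=0$ and $W=H$. If $a\geq0$, then
$\dim W=\max(0,n+1-2s)$ by Proposition \ref{rank_ext}. This gives iv).
In cases i) and ii), the degree of the positive part exceeds its rank by one,
which determines it.
\end{proof}

\section{Free rational curves of Hecke type}

Let $r_2=0$ and $D=x_1+\dots+x_e$. By Lemma \ref{summands}, $f$ is free. After
choosing local coordinates, $\de_j$ is a collection of vectors
$\de_{j,i}\in E_{1,x_i}$. Let $P_i$ be the plane spanned by $\de_{0,i}$ and
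$\de_{1,i}$. Then
\begin{equation}\label{W}
W=\{\phi\in H^0(\ad E_1\otimes K):\ \phi(x_i)\text{ acts on }P_i
\text{ by a scalar }\la_i\text{ for all }i\}.
\end{equation}
Each point imposes $2r-1$ conditions.

\subsection{Two independence statements}

\begin{lemma}\label{points}
For a general bundle $E$ of rank $r$ and any degree, and general points
$y_1,\dots,y_\ga$, the evaluation
$H^0(\ad E\otimes K)\ra\bigoplus_j(\ad E\otimes K)_{y_j}$ is bijective.
\end{lemma}

\begin{proof}
One stable example suffices. Let $X,Y\in U(r)$ be the cyclic shift and
$\mathrm{diag}(1,\zeta,\dots,\zeta^{r-1})$, with $\zeta=\exp(2\pi i/r)$. Send
the standard generators $a_1,b_1,a_2,b_2$ of $\pi_1(C)$ to $X,Y,X,Y^m$, and the
others to $1$. This projective representation is irreducible. A suitable $m$
makes the product of commutators any prescribed power of $\zeta$. By \cite{NS}
we get a stable bundle $E$ of any prescribed degree.

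The matrices $X^iY^j$ span $r^2$ distinct characters of the adjoint
representation. So $\ad E$ is a sum of nontrivial line bundles $\eta$ of degree
zero. Each has $h^0(\eta\otimes K)=\ga$, and the lemma follows.
\end{proof}

For a plane $P\subset\CC^r$, let $N(P)=\Hom(\CC^r/P,P)\subset\mathfrak{sl}_r$.

\begin{lemma}\label{planes}
Let $e\leq\lceil n/(2r-1)\rceil$, and let $E_1,x_i,P_i$ be general. If
$\psi_i\in N(P_i)$ satisfy $\sum\tr(\psi_i\phi(x_i))=0$ for all Higgs fields
$\phi$ on $E_1$, then all $\psi_i$ vanish.
\end{lemma}

\begin{proof}
The assertion is an open condition, also when the $x_i$ are allowed to
coincide. Put $l=\lfloor r/2\rfloor+1$. Then $e\leq\ga l$, because
$n/(2r-1)\leq\ga(r+1)/2$. Place at most $l$ of the points at each $y_j$ of Lemma
\ref{points}. It remains to find $l$ planes in $\CC^r$ for which the sum of the
$N(P_i)$ is direct.

Write $\CC^r=(\CC^2)^l/\Delta$, where $\Delta$ is the diagonal copy of a
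subspace of $\CC^2$ of dimension $2l-r$. Let $P_i$ be the images of the factors.
An endomorphism preserving all $P_i$ is an $l$-tuple of $2\times2$ matrices
preserving $\Delta$. Such tuples form a space of dimension $4$ for $r$ even, and
$r+2$ for $r$ odd. In both cases this is $r^2-2l(r-2)$. This space is the
annihilator of $\sum N(P_i)$, and $\dim N(P_i)=2(r-2)$. So the sum is direct.
\end{proof}

\subsection{The trivial summands}

The second half of the next proof is in the spirit of the study of secant
defects through contact loci, as in \cite{CC}.

\begin{prop}\label{rank_Hecke}
For general $E_1,x_i,P_i$, we have $\dim W=\max(0,n-(2r-1)e)$.
\end{prop}

\begin{proof}
For $r=2$ the conditions are $\phi(x_i)=0$, and Lemma \ref{points} applies.
Let $r\geq3$. Twisting $E_1$ does not change (\ref{W}), and we treat all degrees
of $E_1$ at once. So we may assume $e\leq\lceil n/(2r-1)\rceil$.

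Suppose that the generic dimension $w$ exceeds $\max(0,n-(2r-1)e)$. The spaces
$W$ form a vector bundle $\X$ over a dense open set of parameters. Take a
general point of $\X$, with Higgs field $\phi\neq0$. The points $(x_i,\la_i)$
lie on the spectral curve $\det(\la-\phi)=0$. By symmetry, they are either all
smooth points or all singular points of the underlying reduced curve.

\emph{The smooth case.} Let $m\geq2$ be the dimension of
$\ker(\phi(x_i)-\la_i)$, which is independent of $i$, and put $y=r-m$. The
spectral curve has multiplicity at least $m$ at $(x_i,\la_i)$. So the
characteristic polynomial is divisible by $\Pi^m$, for some $\Pi$ of degree
$l\geq1$. As $\phi$ is trace-free and not nilpotent, $1\leq y\leq r-2$.

For fixed $E_1$, such $\phi$ depend on at most
$$(l^2+(r-lm)^2-1)\ga+1\leq y^2\ga+1$$
parameters. Given $\phi$, each pair $(x_i,P_i)$ depends on at most $2m-3$
parameters. The fiber of $\X$ over $E_1$ has dimension $w+(2r-3)e$. Since
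$y^2\ga+1\leq y(r-1)\ga\leq2yn/(2r-1)$, we get
$$w\leq y^2\ga+1-2ye\leq\frac{2y}{2r-1}\,\bigl(n-(2r-1)e\bigr),$$
a contradiction.

\emph{The singular case.} Choose general bases $\de_{0,i},\de_{1,i}$ of the
$P_i$, and let $f$ be the resulting curve. The map
$\mathrm{ev}:\M\ra M\times M$, $f\mapsto(f(0),f(\infty))$, has constant rank
near $f$. The conormal space of its local image is
$$\{(\si(0),-\si(\infty)):\ \si\in H^0(f^*\Omega_M)=W\}.$$
So $W$, viewed as a space of Higgs fields on $\F_0$, is locally constant along
the fiber of $\mathrm{ev}$. We may therefore move $f$ in this fiber while
keeping $\phi$ and its spectral curve fixed. The reduced spectral curve has
finitely many singular points. Hence \emph{$D$ is locally constant along the
fiber of $\mathrm{ev}$}.

The conditions in (\ref{W}) are dependent. So there are trace-free
$\psi_i\in\End(E_{1,x_i})$ with image in $P_i$, not all zero, such that
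$\sum\tr(\psi_i\phi'(x_i))=0$ for all Higgs fields $\phi'$. They can be chosen
independently of the bases. Write $\psi_i=\de_{0,i}u_{0,i}+\de_{1,i}u_{1,i}$,
with $u_j=(u_{j,i})\in\Hom(E_1,O_D)$. By Serre duality, the relation and the
vanishing of the traces say that
\begin{equation}\label{relation}
\begin{aligned}
\de_0u_0+\de_1u_1&=0\quad\text{in }\Ext^1(E_1,E_1),\\
u_0\de_0+u_1\de_1&=0\quad\text{in }\Ext^1(O_D,O_D).
\end{aligned}
\end{equation}

An element $u\in\Hom(E_1,O_D)$ is a first-order deformation of the subsheaf
$E_1$ inside the extension with class $\de_j$. Up to fixed signs, it deforms
$E_1$ by $\de_ju$ and $O_D$ by $u\de_j$. By (\ref{relation}), $u_0$ on $\F_0$
and $-u_1$ on $\F_\infty$ induce the same deformation of $(E_1,O_D)$. Together
they give a first-order deformation of $f$ fixing $f(0)$ and $f(\infty)$.

This deformation cannot move $D$, so $u_{0,i}(\de_{0,i})=0$. That number is the
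first diagonal entry of $\psi_i|_{P_i}$ in the chosen basis. As the basis was
general, $\psi_i|_{P_i}=0$. Thus $\psi_i\in N(P_i)$, contrary to Lemma
\ref{planes}.
\end{proof}

\subsection{The positive summands}

For a free curve $f$, put $v(f)=f'(0)$, and let $A(f)\subset T_{f(0)}M$ be the
fiber of the positive part of $f^*T_M$. Then $v(f)\in A(f)$, and
$A(f)^\perp$ consists of the values at $0$ of the sections of $f^*\Omega_M$.
Also, $A(f)$ is the image of the differential of $v$ on the space of curves with
$f(0)$ fixed.

\begin{proof}[Proof of Theorem \ref{free} for $r_2=0$]
Lemma \ref{summands} and Proposition \ref{rank_Hecke} give iv), the number of
trivial summands in iii), and hence all of iii) for $e=1$.

Using a separate parameter $t$ at each $x_i$, we see that $f$ is the
restriction to the diagonal of a map $(\PP^1)^e\dra M$. Its coordinate axes are
Hecke curves $f_1,\dots,f_e$ through $E=\F_0$. The curve $f_i$ is given by
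$x_i$, the quotient $E\ra O_{x_i}$ and the vector $\de_{1,i}$. These data vary
independently, so the $f_i$ are general Hecke curves through a general point.
The condition at $x_i$ in (\ref{W}) is the same for $f$ and for $f_i$. Hence
\begin{equation}\label{sum}
A(f)=A(f_1)+\dots+A(f_e).
\end{equation}

If $(2r-1)e\leq n$, the sum is direct, so the nonzero vectors $v(f_i)$ are
independent. The partial derivatives then give an injection
$O(2)^e\ra f^*T_M$. The positive part has rank $(2r-1)e$ and degree $2re$, so it
is $O(2)^e\oplus O(1)^{(2r-2)e}$.
\end{proof}

\section{The components containing very free curves}

The components whose curves cover $M$ are discussed in \cite{C2} and \cite{MT}.
We prove the statement that we need. As in those papers and in \cite{S}, the tool
is the relative Harder--Narasimhan filtration.

\begin{prop}\label{is_nice}
Let $f$ be a free curve. If $f^*T_M$ has no trivial summand, or no summand of
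degree at least $3$, then $f$ lies in a nice component.
\end{prop}

\begin{proof}
The hypotheses are open, so we may take $f$ general in its component. Let
$\bigoplus O(a_i)^{\rho_i}$, with $a_1>\dots>a_l$, be the restriction of $\F$
to a general fiber of $\pr_2$. Let $\G_1,\dots,\G_l$ be the torsion-free
quotients of the corresponding filtration of $\F$. For general $t$, the bundle
$\F_t$ is very stable, and it is filtered by the bundles $G_i=(\G_i)_t$. Let
$c_i\geq0$ be the length of $R^1\pr_{2*}\G_i(-a_i-1)$. By Riemann--Roch,
$$\chi(\G_i,\G_j)=(1-a_i+a_j)\chi(G_i,G_j)-\rho_ic_j-\rho_jc_i.$$

For $i\geq j$, Serre duality gives $\Ext^2(\G_i,\G_j)=0$. So the stack of such
filtered sheaves has dimension $-\sum_{i\geq j}\chi(\G_i,\G_j)$. As $\F$ is
general, this is at least $-\chi(\F,\F)$. That is,
\begin{equation}\label{HN}
\sum_{m\geq2}\ \sum_{a_i-a_j\geq m}\chi(G_i,G_j)
+\sum_{i<j}(\rho_ic_j+\rho_jc_i)\leq0.
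\end{equation}
Each inner sum is $-\chi(\mathcal N\otimes K)$ for a subbundle $\mathcal N$ of
nilpotent endomorphisms of $\F_t$. It is therefore non-negative. So all the
inner sums vanish, and so does the last sum.

Suppose $a_1-a_l\geq2$. Then all $c_i$ vanish, and $\chi(G_1,G_l)=0$, that is,
$\mu(G_l)=\mu(G_1)+\ga$. If $l\geq3$, let $G$ be the subquotient of $\F_t$ made of
$G_2,\dots,G_{l-1}$. The inequality $\chi(S,\F_t/S)\geq0$ gives
$\chi(G_1,G)\geq0$ and $\chi(G,G_l)\geq0$. Then
$\mu(G_l)\geq\mu(G_1)+2\ga$, which is false.

So $l=2$ and $\G_i=O(a_i)\bo G_i$. Since $\Ext^1(G_1,G_2)=0$, also
$\Hom(G_1,G_2)=0$, and dually $\Ext^1(G_2,G_1\otimes K)=0$. Hence every pair of
Higgs fields on $G_1,G_2$ lifts to $\F$. Thus $f^*T_M$ has at least
$n+1-2\rho_1\rho_2\ga>0$ trivial summands. Its degree is
$2(a_1-a_2)\rho_1\rho_2\ga\geq4\rho_1\rho_2\ga$, so it also has a summand of
degree at least $3$. This contradicts the hypothesis.

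Therefore $a_1-a_l\leq1$, and $\F$ is prioritary: $\Ext^2(\F,\F\otimes
\pr_2^*O(-x))=0$ for $x\in C$. After a twist, $\F$ has the Chern classes of
(\ref{F}) for some type. The stack of prioritary sheaves with given rank and
numerical Chern classes is irreducible \cite[Proposition 2]{W}. So for some
$r$-torsion line bundle $\eta$ on $C$, the curve given by $\F\otimes\eta$ lies in
the nice component. That component is invariant under such twists.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degrees}]
There is a type of degree $k$ with $r_2>0$, unless $h=1$ and $r\mid k$. In the
Hecke type, $(2r-1)e\geq n$ implies $2s\geq n+1$. Now apply Theorem \ref{free}
iv) and Proposition \ref{is_nice}. In characteristic zero, curves of degree $k$
join two general points if and only if one of them is very free \cite{K}.
\end{proof}

\section{The splitting type in rank $2$}

\subsection{Smoothing combs}

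The next lemma bounds the splitting type obtained from the usual smoothing of a
comb \cite{K}. It is a form of Terracini's lemma.

Fix $E\in M$ and put $V=T_EM$. Let $f_1,\dots,f_l$ be free curves with
$f_i(0)=E$, called \emph{teeth}, and let $t_1,\dots,t_l\in\CC$. Write
$A_i=A(f_i)$ and $v_i=v(f_i)$. Let $\W\subset V^*\otimes O_{\PP^1}$ be the sheaf
of $V^*$-valued functions $\phi(t)$ with
$$\phi(t_i)\in A_i^\perp,\qquad\phi'(t_i)\in v_i^\perp\qquad\text{for all }i.$$

\begin{lemma}\label{comb}
There is a free curve $f$, of degree $\sum\deg f_i$, such that
$h^0(f^*\Omega_M(m))\leq h^0(\W(m))$ for all $m\geq0$.
\end{lemma}

\begin{proof}
By semicontinuity we may take the $t_i$ distinct. Attach $f_i$ at $t=t_i$ to a
copy of $\PP^1$ contracted to $E$. Let the $t_i$ vary, and smooth the nodes by
$(t-t_i)\tau_i=\eps$, where $\tau_i$ is the coordinate on the $i$-th tooth.
The pull-back of $T_M$ to the comb, twisted by minus the point $t=\infty$, has
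no $H^1$. So the germ $\mathcal B$ of the space of maps sending $t=\infty$ to
$E$ is smooth over the space of $(t_i,\eps)$. Its members with $\eps\neq0$ are
free curves.

Take analytic coordinates on $M$ centered at $E$. Laurent expansion at the nodes
gives, for $t$ away from the $t_i$,
$$f(t)=\sum_i\sum_{j\geq1}\beta_{ij}\,\eps^j(t-t_i)^{-j}.$$
The $\beta_{ij}$ are holomorphic on $\mathcal B$, and $\beta_{i1}=v_i$ along
$\eps=0$. Fix distinct points $p_0,\dots,p_m\in\CC$, different from the $t_i$.
The map $\eps^{-1}(f(p_0),\dots,f(p_m))$ is holomorphic on $\mathcal B$. Along
$\eps=0$ it equals $\bigl(\sum_iv_i/(p_j-t_i)\bigr)_j$.

Vary the teeth and the $t_i$. The differential of this last map has image spanned
by the vectors $(w/(p_j-t_i))_j$, for $w\in A_i$, and $(v_i/(p_j-t_i)^2)_j$.
For $(\phi_j)\in(V^*)^{m+1}$, write
$$\sum_j\frac{\phi_j}{p_j-t}=\frac{\phi(t)}{\prod_j(p_j-t)},
\qquad\deg\phi\leq m.$$
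Since $v_i\in A_i$, the covector $(\phi_j)$ annihilates the image if and only if
$\phi\in H^0(\W(m))$.

So for general $f\in\mathcal B$, the cokernel of
$H^0(f^*T_M(-\infty))\ra\bigoplus_jT_{f(p_j)}M$ has dimension at most
$h^0(\W(m))$. This cokernel is $H^1(f^*T_M(-m-2))$, the dual of
$H^0(f^*\Omega_M(m))$.
\end{proof}

We call $\T=\W^*$ the \emph{model} of the comb. All our teeth will have splitting
type $O(2)\oplus O(1)^p\oplus O^q$, and teeth placed at the same point will have
independent spaces $A_i$. Then $\deg\T=\deg f^*T_M$. By Lemma \ref{comb} and
Riemann--Roch, the degrees of the summands of $f^*T_M$ lie between the least and
the greatest degree in $\T$.

\subsection{Combs with Hecke teeth}

From now on $r=2$, $d$ is odd and $E$ is general. Thus $n=3\ga$, $s=k$, and
there is one nice component in each degree.

The Hecke curves through $E$ form an irreducible family. By (\ref{sum}), the
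spaces $A_i$ of $\ga$ general ones have direct sum $V$. They are tangent spaces
to the cone $Y$ of tangent vectors of Hecke curves at $E$. So $Y$ spans $V$, and
we obtain the following facts.
\begin{itemize}
\item[(1)] On a nonzero subspace of $V^*$, a general $v_i$ imposes one condition.
If the subspace has dimension at least $2$, a general $A_i$ imposes at least
two, since the ratio of two independent linear forms is not constant on $Y$.
\item[(2)] A given nonzero vector is not in the sum of $\ga-1$ general $A_i$.
Indeed, the $\ga$ such partial sums of $V=\bigoplus A_i$ intersect in zero.
\item[(3)] Add $\ga$ general Hecke teeth to a comb, all at one new point $t_0$.
The new conditions are $\phi(t_0)=0$ and $\phi'(t_0)\perp v_1,\dots,v_\ga$.
By (1), this adds $1$ to all the degrees in $\T$, and a further $1$ to the $\ga$
smallest ones. We call this a \emph{shift}. It raises $k$ by $2\ga$ and keeps a
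balanced model balanced.
\end{itemize}

As in the Horace method for double points, we will put the teeth in special
position. If the teeth $i\in I$ are at $t=0$ and the teeth $j\in J$ are at $t=1$,
then $\phi\mapsto(\phi(0),\phi(1))$ gives
\begin{equation}\label{split}
H^0(\W(1))=\Bigl(\sum_IA_i+\sum_J\CC v_j\Bigr)^\perp\oplus
\Bigl(\sum_JA_j+\sum_I\CC v_i\Bigr)^\perp.
\end{equation}

\begin{proof}[Proof of Theorem \ref{balanced}]
The thresholds are those of Theorem \ref{free} iv). By Proposition
\ref{is_nice} and semicontinuity, it suffices to find in each degree a model
that is either positive and balanced, or has no summand of degree above $2$.
We treat $k=n$ in Lemma \ref{perfect} below.

\emph{Even degree.} By (3), we may assume $k=2e$ with $\ga\leq e<2\ga$ and
$k\neq n$. Take $e$ general Hecke teeth at general points. Their spaces $A_i$ span
$V$, so $H^0(\W)=0$ and $\T$ is positive.

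First specialize to the shift of a comb with $e-\ga$ teeth at one point. Before
the shift, the model has $e-\ga$ summands $O(2)$, and at least $\ga$ other
summands, all of smaller degree. So $\T$ has no summand of degree above $3$.

Next specialize to (\ref{split}), with $|I|=\lceil e/2\rceil$ and
$|J|=\lfloor e/2\rfloor$. By (1), the two terms have dimensions
$\max(0,n-3|I|-|J|)$ and $\max(0,n-3|J|-|I|)$. The numbers $3|I|+|J|$ and
$3|J|+|I|$ are both $k$, or are $k+1$ and $k-1$. As $k\neq n$, we get
$h^0(\W(1))=\max(0,\chi(\W(1)))$. So $\T$ does not have both $O(1)$ and $O(3)$
as summands, and it is balanced.

\emph{Odd degree.} Let $\si$ be the odd one of $\ga$ and $\ga+1$. Write
$k=\si+2e+2\ga j$, with $0\leq e<\ga$ and $j\geq0$. Place at $t=0$ a general curve
of the nice component of degree $\si$. By Theorem \ref{free} ii), its space $A$
has dimension $2\si-1$. Its codimension is $c=n+1-2\si\leq\ga+1$. Place $e$
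general Hecke teeth at $t=1$.

We have $2\si-1+e\leq n$ and $3e+1\leq n$. By (\ref{split}), (1) and (2), it
follows that $H^1(\W(1))=0$. So the model has no summand of degree above $2$,
which settles the case $j=0$.

Let $q$ and $p$ be the numbers of its summands $O$ and $O(1)$. Then
$2q+p=2n-2\si-4e$, and $q\leq\max(0,c-2e)$ by (1). If $q=0$, the model is
balanced. If $q>0$, then $2e\leq\ga$ and
$$q+p\geq n-1-2e\geq\ga.$$
If moreover $q\leq\ga$, one shift gives a model with degrees $2$ and $3$ only.

The remaining case is $\si=\ga$, $e=0$, $q=\ga+1$. One shift gives
$O(3)\oplus O(2)^{n-2}\oplus O(1)$, and a second gives a balanced model. This
leaves only $j=1$, that is, $k=n$.
\end{proof}

\subsection{Curves of degree $3g-3$}

\begin{lemma}\label{perfect}
There is a comb of degree $n$ with model $O(2)^n$.
\end{lemma}

\begin{proof}
We need $H^0(\W(1))=0$.

Suppose $\ga$ is even. If $n/2$ is even, use (\ref{split}) with $n/4$ Hecke teeth
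at each point. If $n/2$ is odd, take a component of the family of nice curves of
degree $n/2$ through $E$. Its general member has $A(f)=\phi_f^\perp$, for a Higgs
field $\phi_f\neq0$ preserving the line subbundle $E_1\subset E$. This subbundle
moves, because $\chi(E_1,E_2)=\ga/2>0$. A nonzero trace-free Higgs field
preserves at most two line subbundles, so $A(f)$ is not constant. Hence the
hypersurface swept out by the vectors $v(f)$ spans $V$. Two general members then
make (\ref{split}) vanish.

Suppose $\ga$ is odd. Let $D_0,D_1,D_2$ be general effective divisors of degree
$\ga$, and let $(i,j,l)$ denote any permutation of $(0,1,2)$. Choose a line bundle
$L$ with $L^2(D_0+D_1+D_2)\cong\xi$. The cokernel $E'$ of
$L\ra\bigoplus L(D_i)$ has three line subbundles $L_i=L(D_i)$. The subbundles
$L_i$ and $L_j$ meet along $D_l$. The line bundle
$L_i^{-1}\otimes(E'/L_i)=O(D_j+D_l-D_i)$ is general of degree $g-1$, so it has no
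cohomology. Therefore the $L_i$ deform with $E'$. Our general $E$ thus has three
such subbundles, with $D_0,D_1,D_2$ disjoint and $h^0(K(-D_l))=1$.

Let $\bb_i\subset\ad E$ be the subbundle preserving $L_i$. Let $f_i$ be a general
line through $E$ in $\PP(\Ext^1(E/L_i,L_i))$. By Lemma \ref{stable}, it is a curve
of degree $\ga$ in $M$. By Lemma \ref{summands}, it has splitting type
$O(2)\oplus O(1)^{2\ga-2}\oplus O^g$, and $A_i^\perp=H^0(\bb_i\otimes K)$. So
$A_i$ is the image of $\Ext^1(E/L_i,L_i)$ in $V$, and $v_i$ is general in $A_i$.
Place these three teeth at distinct points $t_i$.

Let $\K$ be the kernel of the map given by evaluation at the $t_i$,
$$\ad E\otimes\CC[t]_{\leq1}\ra\bigoplus_i\ad E/\bb_i.$$
This map is surjective, because the three lines never all coincide. So $\K$ has
rank $3$ and degree $-3\ga$. It contains the direct sum of the sheaves
$(t-t_l)(\bb_i\cap\bb_j)$, and $\bb_i\cap\bb_j\cong O(-D_l)$. By degree, $\K$
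equals this sum.

Hence every element of $H^0(\W(1))$ has the form $\sum c_l(t-t_l)\phi_l$, where
$\phi_l\neq0$ is a fixed Higgs field preserving $L_i$ and $L_j$. The derivative
condition at $t_l$ reads $c_l\phi_l(v_l)=0$. As $\phi_l$ cannot preserve all
three subbundles, $\phi_l(v_l)\neq0$. So all $c_l$ vanish.
\end{proof}

\section{Example -- curves of genus $2$}

Let $g=2$ and $\gcd(r,d)=1$, so that $n=r^2-1$. The nice component of degree $k$
is birational to $J(C)\times\PP^{r^2+2k-3}$ if $k\neq r$, and to
$C\times\PP^{r^2+2r-2}$ if $k=r$. The least degree of a rational curve through two
general points of $M$ is
\begin{itemize}
\item[i)] $2$, if $r=2$;
\item[ii)] $(r^2+1)/2$, if $r$ is odd;
\item[iii)] $r^2/2+1$, if $r\geq4$ is even.
\end{itemize}
In the last case a dimension count would allow degree $r^2/2$. However, the nice
component of that degree has Hecke type, and the restriction of $T_M$ to its
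general member has $r/2-1$ trivial summands.

\end{document}
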